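# Stated skein algebras are internal skein algebras: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haïoun proved that, at generic $q$, the stated skein algebra of a surface is isomorphic to its internal skein algebra as an $\mathcal O_{q^2}(\mathrm{SL}_2)$-comodule algebra. We give a short proof by writing down the inverse of the comparison map: average the boundary states over the quantum group, and attach the result as a coupon. The same argument, with three $2\times2$ matrix identities, proves the general version with any number of left and right boundary edges.

## 1. Introduction

Let $k=\mathbb Q(q^{1/2})$, or let $k=\mathbb C$ with $q^{1/2}\in\mathbb C^\times$ not a root of unity. Let $H=\mathcal O_{q^2}(\mathrm{SL}_2)$, let $\mathcal V$ be the ribbon category of finite-dimensional right $H$-comodules, and let $V$ be the standard comodule.

A compact oriented surface $\Sigma$ with one boundary edge has two associated right $H$-comodule algebras. One is the stated skein algebra $\mathscr S(\Sigma)$ of [Le, CL]. The other is the internal skein algebra $A_\Sigma$ of [BBJ, GJS], taken for the left action $\rhd$ of $\mathcal V$ on the skein category $\mathrm{Sk}_{\mathcal V}(\Sigma)$. Putting states on the endpoints of a tangle defines maps
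$$\mathrm{St}\colon \operatorname{Hom}_{\mathrm{Sk}_{\mathcal V}(\Sigma)}(V^{\otimes n}\rhd\varnothing,\varnothing)\longrightarrow \operatorname{Hom}_H(V^{\otimes n},\mathscr S(\Sigma)).$$

**Theorem 1** (Haïoun [Ha, Theorems 1.1 and 3.4, Proposition 3.5]). *The maps $\mathrm{St}$ extend to a natural isomorphism that exhibits $\mathscr S(\Sigma)$, with its stacking product, as the internal skein algebra. In particular, $A_\Sigma\cong\mathscr S(\Sigma)$ as $H$-comodule algebras.*

### Previous proofs

Three routes are known.

1. **Cutting the surface.** Lê–Yu [LY, Theorem 4.4] and Lê–Sikora [LS, Theorem 9.1] obtain an algebra isomorphism from gluing theorems. Faitg [Fa], Korinman [Ko] and Baseilhac–Faitg–Roche [BFR] identify stated skein algebras with quantum moduli algebras, which [BBJ] identifies with $A_\Sigma$.

2. **Haïoun's direct proof.** It inverts $\mathrm{St}$ by decomposing into simple comodules, choosing vectors and representing tangles, and extending by the $U_{q^2}(\mathfrak{sl}_2)$-action. To compare products it uses the Costantino–Lê decomposition of $\mathscr S(\Sigma)$, which rests on Lê's basis theorem. For right edges it constructs a half-coribbon structure on $H$.

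3. **Coends.** The shortest route is the observation of Gunningham–Jordan–Safronov [GJS, Remark 2.21], discussed further in [Ko]. One regards $A_\Sigma$ as an algebra in presheaves on the Temperley–Lieb category, extends the fibre functor monoidally to presheaves by a coend, and recognises the resulting algebra as $\mathscr S(\Sigma)$. To reach Theorem 1 one also identifies these presheaves monoidally with $H$-comodules. Korinman–Murakami [KM] likewise work with tensor products over the Temperley–Lieb category, and prove the statement about invariants ($n=0$) for 3-manifolds.

### What is new

The theorems are Haïoun's, and the presentation (5) below is the coend of [GJS] written out. Our contribution is the proof. It rests on the formula
$$\mathrm{St}^{-1}\Big(\sum_i \mathrm{St}(\alpha_i)\circ\phi_i\Big)=\sum_i\alpha_i\circ\phi_i^\natural,$$
where the $\phi_i$ are arbitrary linear maps and $\natural$ is the classical averaging operator of Maschke and Reynolds.

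The formula verifies the defining property of $A_\Sigma$ directly on $\mathscr S(\Sigma)$, in the few lines of Section 3. Unlike routes 1 and 2, it needs no basis, splitting or gluing theorem and no special representatives. Unlike route 3, it needs no presheaf category, convolution product or extension of functors, and it does not presuppose that $A_\Sigma$ exists. Section 4 treats right edges without half-coribbon structures.

Beyond the definitions, we use only the textbook representation theory of $H$ and the Reshetikhin–Turaev functor, as stated in Section 2.1. The standard fact that coupons can be traded for Kauffman skeins, which [Ha] quotes as background, is proved in the Appendix. No result of [Ha] is used.

## 2. Definitions

All conventions are those of [Ha].

### 2.1. Comodules

The Hopf algebra $H$ is generated by the entries of $U=(u_{ij})_{i,j\in\{+,-\}}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Its antipode is
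$$S(U)=U^{-1}=\begin{pmatrix}d&-q^2b\\-q^{-2}c&a\end{pmatrix}=E^{-1}U^{T}E,\qquad E=\begin{pmatrix}0&-q^{5/2}\\q^{1/2}&0\end{pmatrix}.\tag{1}$$
The comodule $V$ has basis $v_+,v_-$ and coaction $v_j\mapsto\sum_i v_i\otimes u_{ij}$. By (1), the following are comodule maps:
$$\cap(v_i\otimes v_j)=E_{ij},\qquad \cup(1)=\sum_{i,j}(E^{-1})_{ij}\,v_i\otimes v_j.$$

We use two standard facts.

**Semisimplicity** [KS, Chapters 3–4]. Every $H$-comodule is a direct sum of copies of the finite-dimensional simple comodules $V_0=k$, $V_1=V$, $V_2,\dots$. They satisfy $\operatorname{End}_H(V_j)=k$, and $V_j\otimes V\cong V_{j+1}\oplus V_{j-1}$ for $j\ge1$. Hence every $X\in\mathcal V$ has a finite decomposition by comodule maps
$$\mathrm{id}_X=\sum_s p_s\,i_s,\qquad X\xrightarrow{\ i_s\ }V^{\otimes n_s}\xrightarrow{\ p_s\ }X.\tag{2}$$

**Evaluation** [Tu, Ti]. Give $\mathcal V$ the ribbon structure with twist $-q^3$ on $V$, and identify $V^*$ with $V$ using $\cap$. The Reshetikhin–Turaev evaluation of a $V$-coloured tangle is then independent of orientations. It sends the cap and cup to $\cap$ and $\cup$. It satisfies the Kauffman relations, with crossing coefficients $q,q^{-1}$ and loop value $-q^2-q^{-2}$.

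### 2.2. The internal skein algebra

Morphisms of $\mathrm{Sk}_{\mathcal V}(\Sigma)$ are linear combinations of $\mathcal V$-coloured ribbon graphs in $\Sigma\times[0,1]$, modulo isotopy and local relations. A local relation is a combination of graphs that agree outside a cube and whose evaluations inside the cube sum to zero. Inserting a disc at the edge gives the action $\rhd$. Put
$$F(X)=\operatorname{Hom}_{\mathrm{Sk}_{\mathcal V}(\Sigma)}(X\rhd\varnothing,\varnothing).$$
For $\alpha\in F(X)$, $\beta\in F(Y)$ and a comodule map $g\colon Z\to X$, write
$$\alpha g=\alpha\circ(g\rhd\mathrm{id}_\varnothing)\in F(Z),\qquad \alpha*\beta=\alpha\circ(\mathrm{id}_X\rhd\beta)\in F(X\otimes Y).$$
Thus $\alpha*\beta$ is $\alpha$ stacked above $\beta$.

The *internal skein algebra* is a comodule algebra $A_\Sigma$ with natural linear isomorphisms $\sigma\colon F(X)\to\operatorname{Hom}_H(X,A_\Sigma)$, for $X\in\mathcal V$, such that
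$$\sigma(\alpha*\beta)(x\otimes y)=\sigma(\alpha)(x)\cdot\sigma(\beta)(y),\qquad \sigma(\mathrm{id}_\varnothing)(1)=1.\tag{3}$$
These data are unique up to unique isomorphism. They describe the internal endomorphism algebra of $\varnothing$. Indeed, $\sigma$ extends to infinite-dimensional $X$ because both sides turn direct sums into products, and (3) is the composition law of internal endomorphisms.

We use the usual dictionary between coupons and tangles (see the Appendix).

**Lemma 2.**

(a) *Evaluation identifies the space $\mathrm{TL}(n,m)$ of unoriented framed $(n,m)$-tangles in a cube, modulo the Kauffman relations, with $\operatorname{Hom}_H(V^{\otimes n},V^{\otimes m})$.*

(b) *Let $P\subset\Sigma$ be a finite set of framed points coloured by $V$. Then $\operatorname{Hom}_{\mathrm{Sk}_{\mathcal V}(\Sigma)}(P,\varnothing)$ is the space $K(P)$ of unoriented framed tangles with boundary $P\times\{0\}$, modulo the Kauffman relations.*

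### 2.3. The stated skein algebra

A *stated tangle* is an unoriented framed tangle in $\Sigma\times(0,1)$ whose endpoints lie over the edge, at distinct heights and with vertical framing, and carry signs $\pm$. We read the signs from highest to lowest and extend linearly, so that a state is a vector of $V^{\otimes n}$.

The space $\mathscr S=\mathscr S(\Sigma)$ is spanned by stated tangles modulo isotopy, the Kauffman relations and two boundary relations. In diagrams, draw the edge vertically, with heights increasing up the page. With the edge on the left, the boundary relations are:

* **(B1)** A small arc returning to the edge, with states $(i,j)$, equals the scalar $E_{ij}$.
* **(B2)** A strand turning back just before the edge equals $\sum_{i,j}(E^{-1})_{ij}$ times that strand cut open and ended on the edge with states $(i,j)$.

With the edge on the right, $E$ and $E^{-1}$ are interchanged. The two forms are equivalent [Le, Lemmas 2.3–2.4]: reversing the height order puts a kink in the arc, and $E=-q^3E^{-1}$.

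The product is stacking, with the first factor on top. The right coaction, obtained by splitting off a bigon, is the coaction of $V^{\otimes n}$ applied to the state [CL].

Given a tangle in $F(V^{\otimes n})$, slide its endpoints from the bottom of $\Sigma\times[0,1]$ up over the edge, so that the point nearest the edge becomes the highest. Then tilt their row by just under a quarter turn and straighten the framing to be vertical. Heights increase up the page in the resulting diagram. By Lemma 2(b), this identifies $F(V^{\otimes n})$ with the space of unstated tangles with $n$ endpoints over the edge, modulo the Kauffman relations. The operation $\alpha\mapsto\alpha g$ becomes gluing the planar diagram $g$ along the edge.

Write $\mathrm{St}(\alpha)(v)\in\mathscr S$ for the tangle $\alpha$ with state $v$. By the definitions of the coaction and the product, $\mathrm{St}(\alpha)$ is a comodule map, and
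$$\mathrm{St}(\alpha*\beta)(v\otimes w)=\mathrm{St}(\alpha)(v)\cdot\mathrm{St}(\beta)(w),\qquad\mathrm{St}(\mathrm{id}_\varnothing)(1)=1.\tag{4}$$

Relations (B1) and (B2) say exactly that $\mathrm{St}(\alpha g)=\mathrm{St}(\alpha)\,g$ for $g=\mathrm{id}\otimes\cap\otimes\mathrm{id}$ and for $g=\mathrm{id}\otimes\cup\otimes\mathrm{id}$. This identity is stable under composition and linear combination of the maps $g$. By Lemma 2(a), it therefore holds for every comodule map $g$ between tensor powers of $V$. So the definition of $\mathscr S$ reads
$$\mathscr S=\Big(\bigoplus_{n\ge0}F(V^{\otimes n})\otimes V^{\otimes n}\Big)\Big/\big\langle\,\alpha g\otimes v-\alpha\otimes gv\,\big\rangle.\tag{5}$$

## 3. Proof of Theorem 1

**Averaging.** For $X\in\mathcal V$ and any comodule $M$, the space $\operatorname{Hom}_k(X,M)=M\otimes X^*$ is a comodule whose invariants are $\operatorname{Hom}_H(X,M)$. Let $\phi\mapsto\phi^\natural$ be the projection onto the invariants along the nontrivial isotypic components. Comodule maps commute with this projection, so
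$$(g\phi h)^\natural=g\,\phi^\natural h\qquad\text{for all comodule maps }g,h.\tag{6}$$

**The inverse map.** Tensor (5) with $X^*$. This shows that $\operatorname{Hom}_k(X,\mathscr S)$ is spanned by the composites $\mathrm{St}(\alpha)\phi$, where $\alpha\in F(V^{\otimes n})$ and $\phi\colon X\to V^{\otimes n}$ is linear. It also shows that the only relations are bilinearity and $\mathrm{St}(\alpha g)\phi=\mathrm{St}(\alpha)(g\phi)$. By (6), the formula
$$\Theta_X\big(\mathrm{St}(\alpha)\phi\big)=\alpha\,\phi^\natural\in F(X)$$
respects these relations and is natural in $X$. Restricting it gives a natural map
$$\Theta_X\colon\operatorname{Hom}_H(X,\mathscr S)\to F(X).$$

**Bijectivity.** Let $X$ be a tensor power of $V$. For $\alpha\in F(X)$ we have
$$\Theta_X(\mathrm{St}(\alpha))=\alpha\,\mathrm{id}^\natural=\alpha.$$
For a comodule map $f=\sum_i\mathrm{St}(\alpha_i)\phi_i$, equations (5) and (6) give
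$$\mathrm{St}(\Theta_Xf)=\sum_i\mathrm{St}(\alpha_i\phi_i^\natural)=\sum_i\mathrm{St}(\alpha_i)\,\phi_i^\natural=f^\natural=f.$$
Thus $\Theta_X$ is inverse to $\mathrm{St}$. By (2) and naturality, $\Theta_X$ is bijective for every $X\in\mathcal V$, with inverse $\sigma(\alpha)=\sum_s\mathrm{St}(\alpha p_s)\,i_s$.

**The product.** By (4), the identities (3) hold on tensor powers of $V$. Both sides of the product identity are bilinear in $\alpha,\beta$ and natural in $X,Y$, so by (2) it holds for all $X,Y\in\mathcal V$. Hence $(\mathscr S,\sigma)$ is the internal skein algebra. $\qquad\blacksquare$

**Example.** Let $f\colon k\to\mathscr S$ be the unit. By (B1), $f=\mathrm{St}(\alpha)\phi$, where $\alpha$ is a returning arc and $\phi(1)=-q^{-5/2}v_+\otimes v_-$. The map $\phi$ is not equivariant, so it cannot colour a coupon. Its average is $\cup/(-q^2-q^{-2})$. Thus $\Theta_k(f)$ is a trivial loop divided by its value, which is the empty skein.

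## 4. Several left and right edges

Now let $\Sigma$ have $r$ edges, each labelled left or right. Let $F(X_1,\dots,X_r)$ be the space of skeins to $\varnothing$ with $X_e$ inserted at the $e$-th edge. The insertion is by $X_e\rhd-$ at a left edge and by $-\lhd X_e$ at a right edge.

The internal skein algebra $A_\Sigma$ is now a right $H^{\otimes r}$-comodule with natural isomorphisms
$$\sigma\colon F(X_1,\dots,X_r)\to\operatorname{Hom}_{H^{\otimes r}}(X_1\boxtimes\dots\boxtimes X_r,\,A_\Sigma),$$
where $\boxtimes$ is the external tensor product. Its multiplication is again determined by (3), with $\alpha*\beta$ meaning $\alpha$ above $\beta$. At a right edge $\alpha*\beta$ has colour $Y_e\otimes X_e$, so there its argument in (3) is $y_e\otimes x_e$.

Let $A_\Sigma^L$ be the same algebra, with the coaction at each right edge turned into the left coaction $x\mapsto\sum S(x_{(1)})\otimes x_{(0)}$.

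The stated skein algebra has the right coaction of Section 2.3 at each edge labelled left. At each edge labelled right, give it the left coaction obtained by splitting off a bigon. On states this is
$$\lambda(v_{i_1}\otimes\dots\otimes v_{i_n})=\sum_{j_1,\dots,j_n}u_{i_1j_1}\cdots u_{i_nj_n}\otimes(v_{j_1}\otimes\dots\otimes v_{j_n}).$$

**Theorem 3** (Haïoun [Ha, Theorem 1.5]). *There is an isomorphism of bicomodule algebras $A_\Sigma^L\cong\mathscr S(\Sigma)$.*

*Proof.* Move endpoints over the edges as in Section 2.3, and define $\mathrm{St}$ as before at left edges. At a right edge, the last tensor factor is nearest the edge and becomes the highest endpoint. There we let $x=x_1\otimes\dots\otimes x_n$ prescribe the state
$$Jx=Ex_n\otimes\dots\otimes Ex_1,\qquad\text{where } Ev_j=\sum_iE_{ij}v_i.$$
The map $J$ is bijective. We check its effect on the relations, the product and the coaction.

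*Relations.* We have $J(v_i\otimes v_j)=\sum_{\mu,\nu}E_{\mu j}E_{\nu i}\,v_\mu\otimes v_\nu$, and
$$\sum_{\mu,\nu}(E^{-1})_{\mu\nu}E_{\mu j}E_{\nu i}=E_{ij},\qquad \sum_{i,j}(E^{-1})_{ij}E_{\mu j}E_{\nu i}=E_{\mu\nu}.$$
At a right edge, (B1) and (B2) have $E$ and $E^{-1}$ interchanged. These two identities show that they again say $\mathrm{St}(\alpha g)=\mathrm{St}(\alpha)g$ for caps and cups. So (5) holds, with $V^{\otimes n}$ replaced by $V^{\otimes n_1}\boxtimes\dots\boxtimes V^{\otimes n_r}$. Let $\mathscr S'$ be the algebra $\mathscr S(\Sigma)$ with the right $H^{\otimes r}$-coaction induced by this presentation.

*Product.* Since $J(y\otimes x)=Jx\otimes Jy$, the analogue of (4) holds.

*Coaction.* We claim that $\lambda(Jx)=\sum S(x_{(1)})\otimes Jx_{(0)}$. For $x=v_j$, the coefficients of $v_\mu$ on the two sides are $(U^TE)_{\mu j}$ and $(E\,S(U))_{\mu j}$, which agree by (1). The general case follows because $J$ and $S$ both reverse the order of factors. Hence $(\mathscr S')^L=\mathscr S(\Sigma)$ as bicomodule algebras.

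Finally, $H^{\otimes r}$-comodules are semisimple, and comodule maps between external tensor products are sums of external tensor products of comodule maps. So Section 3 applies verbatim to $H^{\otimes r}$ and $X=X_1\boxtimes\dots\boxtimes X_r$. It shows that $\mathscr S'$ is the internal skein algebra $A_\Sigma$. $\qquad\blacksquare$

## Appendix. Proof of Lemma 2

This is standard background; for (a), see [CFS]. Neither part involves stated skeins.

**(a)** By bending strands we may assume $n=0$. The space $\mathrm{TL}(0,m)$ is spanned by crossingless matchings. By the Clebsch–Gordan rule, their number equals $\dim\operatorname{Hom}_H(k,V^{\otimes m})$: both count walks of length $m$ from $0$ to $0$ in $\mathbb Z_{\geq 0}$ with steps $\pm1$.

Order the signs by $+<-$. The lexicographically first basis tensor in the evaluation of a matching has $+$ at the left end and $-$ at the right end of each arc. This word determines the matching. The evaluations are therefore linearly independent, which proves (a).

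**(b)** Colouring by $V$ gives a map $K(P)\to\operatorname{Hom}_{\mathrm{Sk}_{\mathcal V}(\Sigma)}(P,\varnothing)$. We construct its inverse.

Call a ribbon graph *cabled* if all its strands are coloured by tensor powers of $V$. In a cabled graph $\Gamma$, replace each $V^{\otimes n}$-strand by $n$ parallel strands, and each coupon by the element of $\mathrm{TL}$ given by (a). The result $\langle\Gamma\rangle\in K(P)$ represents the same morphism as $\Gamma$. The replacement preserves evaluations in cubes. So, by (a), $\langle\,\cdot\,\rangle$ kills every local relation among cabled graphs.

For general graphs, fix a decomposition (2) for each colour, using the trivial one for $V$. Put an identity coupon on each closed strand of $\Gamma$. Insert $\sum_s p_si_s$ on every strand, slide $i_s$ and $p_s$ to its two ends, and absorb them into the coupons there. Strands meeting $P$ have colour $V$ and are unaffected. This gives a combination $\Gamma'$ of cabled graphs that represents the same morphism as $\Gamma$.

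Adding an identity coupon to a strand of $\Gamma$ does not change $\langle\Gamma'\rangle$. This is clear for the colour $V$. For any other colour, the new coupon becomes $i_tp_s$. Merging it with the next coupon is a relation among cabled graphs, and it produces $\sum_tp_ti_tp_s=p_s$, as required.

Now take a local relation in a cube. By the previous paragraph, we may put an identity coupon just inside the cube at every point where a strand crosses its boundary. The strands not contained in the cube are then the same in all terms of the relation. Fix their indices $s$, and sum over the remaining indices. Inside the cube we obtain a combination of cabled graphs whose evaluation is the original one, namely zero, composed with maps $i_s,p_s$ and their duals. This is a local relation among cabled graphs, so $\langle\,\cdot\,\rangle$ kills it.

Thus $\Gamma\mapsto\langle\Gamma'\rangle$ is well defined on $\operatorname{Hom}_{\mathrm{Sk}_{\mathcal V}(\Sigma)}(P,\varnothing)$. It fixes $V$-coloured tangles and preserves the morphism represented, so it is the required inverse. $\qquad\blacksquare$
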